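\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\BSO}{BSO}
\DeclareMathOperator{\MTSO}{MTSO}
\DeclareMathOperator{\pr}{pr}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{On the classification of geometric\\ characteristic classes of surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
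\maketitle

\begin{abstract}
A characteristic class of surface bundles is geometric if its characteristic number depends only on the diffeomorphism type of the total space. Church, Farb and Thibault proved that the odd Morita--Mumford--Miller (MMM) classes are geometric, and asked which other polynomials in the MMM classes are. We prove that, up to scalars, there are no others. More strongly, any finite list of values for the MMM numbers that is consistent with their theorem is realized, up to a factor depending only on the dimension, by fiberings of a single connected manifold.

We extend the classification to arbitrary characteristic classes in large genus, and show that this extension fails in genus 3. We also prove that a characteristic number formed from MMM classes and Pontryagin classes of the base is geometric only if it is a combination of Pontryagin numbers of the total space. For holomorphic fiberings the geometric polynomials are exactly the multiples of single MMM classes.
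\end{abstract}

\section{Introduction}
A closed manifold can be the total space of a surface bundle in several ways. In this paper we find all the relations, apart from divisibility conditions, that are forced between the Morita--Mumford--Miller numbers of its different fiberings.

\para{Characteristic numbers of a fibering}
By a \emph{fibering} of a closed manifold $E$ we mean a smooth bundle $q\colon E\to M$ whose fiber is a closed connected surface $\Sigma_g$ of genus $g\geq2$. If $e\in H^2(E)$ is the Euler class of the vertical tangent bundle, the MMM classes of $q$ are the fiber integrals
\[e_i(q)=q_!(e^{i+1})\in H^{2i}(M),\qquad i\geq1.\]
Give $e_i$ weight $i$. Let $A_n\subset\Q[e_1,e_2,\ldots]$ be the space of homogeneous polynomials of weight $n$, and let $V_n$ be its dual. When $\dim M=2n$, each $P\in A_n$ gives an \emph{MMM number}
\[P^\#(q)=\big\langle P(e_1(q),e_2(q),\ldots),[M]\big\rangle,\]
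so the MMM numbers of $q$ form an element of $V_n$. We call an element of $V_n$ \emph{integral} if it takes integer values on monomials.

\para{Notational convention}
Manifolds are smooth and oriented, and the orientation of a total space is the product of those of base and fiber. Diffeomorphisms preserve orientation unless we say otherwise. Homology and cohomology have rational coefficients unless others are shown.

\para{Geometric characteristic classes}
Church, Farb and Thibault \cite{CFT} call a characteristic class $c$ of surface bundles \emph{geometric} if $c^\#(q)=c^\#(q')$ whenever $q$ and $q'$ are fiberings of diffeomorphic manifolds. The first example is $e_1$, for which $e_1^\#(q)$ is three times the signature of $E$. Their main theorem says that $e_{2n-1}$ is geometric for all $n$. In fact $e^\#_{2n-1}(q)$ is the Pontryagin number of $E$ given by the $n$-th Newton polynomial \cite[Theorems 1.2 and 1.4]{CFT}. They asked whether the even classes are geometric, and more generally which polynomials are \cite[Questions 1.3 and 1.5]{CFT}.

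Church, Crossley and Giansiracusa \cite[Corollary D]{CCG} answered the corresponding question for cobordism: the odd classes span the polynomials whose numbers depend only on the cobordism class of $E$. This does not decide the original question, for which one must produce different fiberings of the \emph{same} manifold.

There is one cheap way to do so. Reversing the orientations of both base and fiber preserves the orientation of $E$ and multiplies $P^\#$ by $(-1)^{n+1}$. So, read literally, the definition excludes even weight for a trivial reason. This says nothing about odd weight, nor about whether a number such as $|e_2^\#|$ is determined by $E$. Our first theorem settles these questions too.

\begin{theorem}[\textbf{Only the odd MMM classes are geometric}]\label{thm:main}
For $n\geq1$ and nonzero $P\in A_n$, the following are equivalent.
\begin{enumerate}
\item $P$ is geometric.
\item Whether $P^\#(q)$ vanishes depends only on the diffeomorphism type of the total space.
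\item The weight $n$ is odd and $P$ is a multiple of $e_n$.
\end{enumerate}
\end{theorem}

\para{Prescribing the numbers of several fiberings}
We deduce Theorem~\ref{thm:main} from a converse to the theorem of Church--Farb--Thibault. It says that the constraint they found is the only one.

\begin{theorem}[\textbf{Simultaneous realization}]\label{thm:real}
For each $n\geq1$ there is an integer $N\geq1$ with the following property. Let $a_1,\ldots,a_r\in V_n$ be any number of integral vectors. If $n$ is odd, assume that $a_1(e_n)=\cdots=a_r(e_n)$. Then for all sufficiently large $g$ there are closed connected manifolds $E^{2n+2}$ and $M^{2n}$, and genus $g$ fiberings $q_1,\ldots,q_r\colon E\to M$, such that
\[P^\#(q_j)=N\cdot a_j(P)\qquad\text{for all }P\in A_n\text{ and }1\leq j\leq r.\]
Moreover, every monomial in the $e_i(q_j)$ and the Pontryagin classes of $M$ that contains a Pontryagin class vanishes on $[M]$.
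\end{theorem}

For example, up to a fixed scaling, any finite subset of $\Z^2$ occurs among the pairs $((e_1^2)^\#,e_2^\#)$ of the fiberings of one $6$--manifold. Some factor $N$ is needed, because MMM numbers satisfy divisibility conditions.

\para{Unstable classes}
A general characteristic class of degree $d$, in the sense of \cite{CFT}, is a sequence $c=(c_g)_{g\geq2}$ with $c_g\in H^d(\BDiff^+(\Sigma_g))$. No relation between different genera is assumed. Being geometric turns out to force one.

\begin{theorem}[\textbf{All geometric classes in large genus}]\label{thm:unstable}
For each $d\geq1$ there is $g_0$ such that every geometric characteristic class $c$ of degree $d$ has the following form. If $d\not\equiv2\pmod4$, then $c_g=0$ for all $g\geq g_0$. If $d\equiv2\pmod4$, then there is $\lambda\in\Q$ with $c_g=\lambda e_{d/2}$ for all $g\geq g_0$.
\end{theorem}

The restriction on the genus cannot be removed: the class equal to $e_1$ in genus $3$ and to zero in every other genus is geometric (Proposition~\ref{prop:three}). We do not classify the exceptions in small genus, and our proofs give no explicit values for $N$ or $g_0$.

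\para{Diffeomorphism versus cobordism}
A \emph{mixed number} of a fibering $E\to M$ is the value on $[M]$ of a polynomial in the MMM classes and the Pontryagin classes of $M$. By the theorems of Thom and Madsen--Weiss \cite{MW}, these are all the stable rational bordism invariants of surface bundles.

\begin{theorem}[\textbf{Geometric implies cobordism invariant}]\label{thm:bordism}
A mixed number of positive degree depends only on the diffeomorphism type of the total space if and only if it is a rational linear combination of Pontryagin numbers of the total space.
\end{theorem}

\para{Complex fibrations}
For holomorphic fiberings, $e_n^\#$ is a Chern number of the total space for every $n$ \cite[Theorem 1.7]{CFT}. In the stably almost complex category these are the only MMM numbers invariant under complex cobordism \cite[Theorem E]{CCG}. We show that nothing more is gained by fixing the complex manifold itself.

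\begin{theorem}[\textbf{The holomorphic classification}]\label{thm:complex}
Let $n\geq1$ and $P\in A_n$. If $P$ is not a multiple of $e_n$, then some connected complex projective manifold has two holomorphic fiberings with different values of $P^\#$. Hence $P^\#$ is a biholomorphic invariant of the total space exactly when $P$ is a multiple of $e_n$.
\end{theorem}

\para{The method}
Our smooth examples build on Salter's $4$--manifolds with many fiberings \cite{Sa}. He removes from $\Sigma\times\Sigma$ the graphs of a free group action, glues such pieces together, and chooses one of the two projections on each piece. We do this in families, using an involution that reverses orientation. Changing the projection then reverses the orientation of only part of the fiber. To prescribe the resulting numbers exactly we use a theorem of Galatius and Randal-Williams \cite{GRW}. The holomorphic examples come from the branched covers of Kodaira \cite{Ko} and Atiyah \cite{At}, taken in families as in Morita \cite{Mo} and \cite[\S3]{CFT}.

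\para{Outline of paper}
Section~\ref{sec:class} proves Theorems~\ref{thm:main}--\ref{thm:bordism}, assuming the construction of Proposition~\ref{prop:many}. Section~\ref{sec:construction} carries out that construction and gives an explicit example for each even MMM class. Section~\ref{sec:variations} proves Theorem~\ref{thm:complex}, treats two other variants, and ends with open questions.

\section{Classifying the geometric characteristic classes}\label{sec:class}

\subsection{Only the odd MMM classes are geometric}
For $n\geq1$ put $K_n=V_n$ if $n$ is even, and $K_n=\{a\in V_n: a(e_n)=0\}$ if $n$ is odd.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:real}]
The implication (3)$\Rightarrow$(1) is \cite[Theorem 1.2]{CFT}, and (1)$\Rightarrow$(2) is clear. If (3) fails, there is an integral $a\in K_n$ with $a(P)\neq0$. Theorem~\ref{thm:real} with $a_1=0$ and $a_2=a$ shows that (2) fails.
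\end{proof}

The base $M$ in Theorem~\ref{thm:real} will itself be a surface bundle, of the following kind. Let $B$ be a closed connected manifold. A \emph{block} over $B$ is a bundle $\pi\colon M_0\to B$ of compact connected surfaces, together with a trivialization $\partial M_0=B\times S^1$ and a trivial subbundle $B\times T$ in the interior of $M_0$, where $T$ is a one-holed torus. Attaching $B\times D^2$ gives its \emph{closure} $S\to B$.

The \emph{antipodal double} $\pi\colon M\to B$ of the block is obtained from $M_0$ and a second copy, with reversed fiber orientation, by gluing $(b,z)$ to $(b,-z)$ along the boundary. Exchanging the two copies is an involution
\[\tau\colon M\to M.\]
It has no fixed points, covers the identity of $B$, and reverses the orientations of the fibers and of $M$. Let $\eps$ denote the vertical Euler class of $M\to B$ or of $S\to B$, and put $k_i=\pi^*e_i(M\to B)$. Then
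\begin{equation}\label{eq:double}
\tau^*\eps=-\eps,\qquad \tau^*k_i=k_i,\qquad e_i(M\to B)=\big(1+(-1)^i\big)\,e_i(S\to B).
\end{equation}
The last formula follows from rules (E1)--(E3) in Section~\ref{sec:construction}. In particular $k_i=0$ for odd $i$. Define
\[y_i=3k_i-4\eps^i\quad(i\text{ even}),\qquad y_i=0\quad(i\text{ odd}).\]
For a bundle $W$ with trivialized boundary, $e_i(W)$ means the MMM class of the bundle obtained by attaching trivial discs.

We need two propositions. The first is proved in Section~\ref{sec:construction} and the second in \S\ref{sec:rep}.

\begin{proposition}\label{prop:many}
Let $M$ be the antipodal double of a block. Let $W_0,\ldots,W_r$ be bundles over $M$ whose fibers are compact connected surfaces with one boundary circle, trivialized along the boundary. For all sufficiently large $g$ there is a closed connected manifold $E$ with genus $g$ fiberings $q_0,\ldots,q_r\colon E\to M$ such that, for $i\geq1$ and $1\leq j\leq r$,
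\begin{align*}
e_i(q_0)&=r\,y_i+\sum_{l}e_i(W_l),\\
e_i(q_j)&=r\,y_i+\sum_{l\neq j}e_i(W_l)+(-1)^i\tau^*e_i(W_j).
\end{align*}
Moreover, there is a map $\rho\colon M\to S^1$ such that, for $j\geq1$ and $l\neq j$, the map $\rho\circ q_l$ sends the fundamental group of a fiber of $q_j$ onto $\pi_1(S^1)$.
\end{proposition}

\begin{proposition}\label{prop:rep}
Fix $n\geq1$. For each path-connected pointed space $Z$ there is a subgroup $G(Z)\subset H_{2n}(Z)$ that spans $H_{2n}(Z)$ over $\Q$. These subgroups are preserved by pointed maps and have the following property. For each $\xi\in G(Z)$ there is a block $M_0$ over a stably parallelizable manifold $B^{2n-2}$, and a map $f\colon S\to Z$ from its closure sending $B\times D^2$ to the basepoint, such that $f_*[S]=\xi$ and
\begin{equation}\label{eq:clean}
\int_S\pi^*Q\cdot\eps^{2m}\cdot f^*u=0
\end{equation}
for all $u\in H^*(Z)$, all $m\geq0$, and all monomials $Q$ in the classes $e_i(S\to B)$, except when $Q=1$ and $m=0$.
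\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $\Sigma_{h,1}$ be the surface of genus $h$ with one boundary circle, and let $Y=\BDiff(\Sigma_{h,1},\partial)$. By Miller \cite{Mi}, Morita \cite{Mo} and Harer \cite{Ha}, we can fix $h$ so that the monomials in the $e_i$ of weight at most $n$ are linearly independent in $H^*(Y)$. Put $Z=Y^{r+1}$, with factors numbered $0,\ldots,r$. Write $\be^{(l)}$ for the sequence $(e_1,e_2,\ldots)$ pulled back from factor $l$.

\para{Step 1: computing the numbers}
Let $\xi\in G(Z)$, take $M_0$ and $f$ from Proposition~\ref{prop:rep}, and let $M$ be the antipodal double. Extend $f|_{M_0}$ to $M$ by sending $\tau(M_0)$ to the basepoint, and call the extension $f$ also. Its components classify bundles $W_0,\ldots,W_r$ over $M$, to which we apply Proposition~\ref{prop:many}. We claim that for $P\in A_n$ and $1\leq j\leq r$,
\begin{equation}\label{eq:numbers}
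P^\#(q_j)=\Big\langle P\Big(\sum_{l\neq j}\be^{(l)}\Big)-(-1)^nP\big(\be^{(j)}\big),\ \xi\Big\rangle.
\end{equation}

Let $\cR\subset H^*(M)$ be the subring generated by $\eps^2$ and the $k_i$. It contains the $y_i$ and is fixed pointwise by $\tau^*$. We use two facts.
\begin{enumerate}
\item[(a)] If $u,v\in H^*(Z)$ have positive degree, then $f^*u\cdot\tau^*f^*v=0$. Indeed, the factors lift to $H^*(M,\tau(M_0))$ and $H^*(M,M_0)$ respectively.
\item[(b)] If $y\in\cR$ has positive degree, then $\int_My\,f^*u=\int_My\,\tau^*f^*u=0$ for all $u\in H^*(Z)$.
\end{enumerate}
To prove (b), note that the two integrals are negatives of each other, since $\tau$ reverses orientation and fixes $y$. This settles the case $\deg u=0$. If $\deg u>0$, then $f^*u$ lifts to $H^*(M_0,\partial M_0)$, so the first integral can be computed on $M_0$, and hence on $S$. It vanishes by \eqref{eq:double} and \eqref{eq:clean}.

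Now substitute the formula for $e_i(q_j)$ into $P$ and expand. By (a) and (b), the only terms that can contribute are those built entirely from the classes $e_i(W_l)$ with $l\neq j$, and those built entirely from the classes $(-1)^i\tau^*e_i(W_j)$. Since $f_*[M]=\xi$ and $\tau_*[M]=-[M]$, they give the two terms of \eqref{eq:numbers}.

As $B$ is stably parallelizable, the total Pontryagin class of $M$ is $1+\eps^2$. So the same expansion, with (a) and (b), proves the last sentence of the theorem.

\para{Step 2: linear algebra}
Write $\be'$ and $\be''$ for the sequences of MMM classes of the two factors of $Y\times Y$. Define $\Phi=(\Phi_0,\Phi_1)\colon H_{2n}(Y\times Y)\to V_n\oplus V_n$ by
\[\Phi_0(\eta)(P)=\langle P(\be'+\be''),\eta\rangle,\qquad
\Phi_1(\eta)(P)=\langle P(\be')-(-1)^nP(\be''),\eta\rangle.\]
Suppose that $(P,Q)\in A_n\oplus A_n$ annihilates the image of $\Phi$. By the choice of $h$ and the K\"unneth formula, there is an identity of polynomials
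\[P(\be'+\be'')+Q(\be')-(-1)^nQ(\be'')=0.\]
Setting $\be''=0$ gives $Q=-P$. Setting $\be'=0$ then gives $P=0$ if $n$ is even. If $n$ is odd, the identity says that $P$ is additive, so $P$ is a multiple of $e_n$.

It follows that the image of $\Phi$ contains the group $\Lambda$ of pairs $(a,a')$ of integral vectors with $a-a'\in K_n$. The group $\Lambda$ is finitely generated and $G(Y\times Y)$ spans $H_{2n}(Y\times Y)$. Hence there is $N\geq1$, depending only on $n$, with
\[N\Lambda\subset\Phi\big(G(Y\times Y)\big).\]

\para{Step 3: choosing $\xi$}
Choose $\eta_1,\ldots,\eta_r\in G(Y\times Y)$ with
\[\Phi(\eta_1)=N(a_1,a_1),\qquad \Phi(\eta_l)=N(0,a_l-a_1)\quad\text{for }l\geq2.\]
Let $\iota_l\colon Y\times Y\to Z$ be the inclusion of the factors numbered $0$ and $l$, and put $\xi=\sum_{l=1}^r(\iota_l)_*\eta_l\in G(Z)$. By \eqref{eq:numbers}, the vector of MMM numbers of $q_j$ is
\[\Phi_1(\eta_j)+\sum_{1\leq l\leq r,\ l\neq j}\Phi_0(\eta_l)=Na_j.\qedhere\]
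\end{proof}

\subsection{Representing homology classes by surface bundles}\label{sec:rep}
For a path-connected pointed space $Z$, consider the union of homotopy quotients
\[\cS(Z)=\coprod_{h\geq0}\Map\big((\Sigma_{h,1},\partial),(Z,*)\big)/\!\!/\Diff(\Sigma_{h,1},\partial).\]
A map $B\to\cS(Z)$ classifies a surface bundle with trivialized boundary, together with a map from its total space to $Z$ sending the boundary to the basepoint. Attaching discs gives $\pi\colon S\to B$ and $f\colon S\to Z$. Each $c\in H^{k+2}(\BSO(2)\times Z)$ can be evaluated on the vertical tangent bundle and $f$, and then integrated along the fiber. This defines $\kappa_c\in H^k(\cS(Z))$.

We use the following result. For simply connected $Z$ it goes back to Cohen and Madsen \cite{CM}; we need the general case.

\begin{theorem}[{Galatius--Randal-Williams \cite[Theorems A, B and \S1.1]{GRW}}]\label{thm:GRW}
Under boundary connected sum, $\cS(Z)$ is equivalent to a homotopy commutative monoid. The Pontryagin--Thom map $\alpha\colon\cS(Z)\to\Omega^\infty(\MTSO(2)\wedge Z_+)$ induces an isomorphism
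\[H_*(\cS(Z))\big[\pi_0\cS(Z)^{-1}\big]\cong H_*\big(\Omega^\infty(\MTSO(2)\wedge Z_+)\big).\]
\end{theorem}

Under the Thom isomorphism, $c$ is a cohomology class of the spectrum $\MTSO(2)\wedge Z_+$. For $k>0$, the class $\kappa_c$ is the pullback by $\alpha$ of the corresponding class on the infinite loop space. That class is primitive. So $\kappa_c$ is unchanged when we multiply by a point of $\cS(Z)$.

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
For $n=1$, let $B$ be a point and let $G(Z)$ be the image of $H_2(Z;\Z)$. Every such class is represented by a connected surface of positive genus, and \eqref{eq:clean} holds for degree reasons.

Let $n\geq2$. Define $G(Z)$ to be the set of $\xi\in H_{2n}(Z)$ for which there is a map $B\to\cS(Z)$, with $B^{2n-2}$ closed, connected and stably parallelizable, such that:
\begin{enumerate}
\item[(i)] $\langle\kappa_c,[B]\rangle=\langle c,[\mathrm{pt}]\times\xi\rangle$ for all $c\in H^{2n}(\BSO(2)\times Z)$;
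\item[(ii)] every product of two or more classes $\kappa_c$ of positive degree vanishes on $[B]$.
\end{enumerate}
These conditions are preserved by pointed maps of $Z$, and by multiplication by a point of $\cS(Z)$.

The set $G(Z)$ is a subgroup. It contains $0$, and reversing the orientation of $B$ negates $\xi$. Given maps from $B$ and $B'$, multiply each by a point so that they land in the same component of $\cS(Z)$. They then combine to a map from $B\#B'$, which represents the sum.

To see that $G(Z)$ spans, let $\xi\in H_{2n}(Z)$. The rational Hurewicz and Thom isomorphisms give
\[\pi_{2n-2}(\MTSO(2)\wedge Z_+)\otimes\Q\cong H_{2n}(\BSO(2)\times Z).\]
Thus $[\mathrm{pt}]\times\xi$ determines a rational multiple $\zeta$ of a spherical homology class of the infinite loop space. It satisfies the analogue of (i) by construction, and that of (ii) because cup products vanish on spheres.

By Theorem~\ref{thm:GRW}, a translate of $\zeta$ equals $\alpha_*\zeta'$ for some $\zeta'\in H_{2n-2}(\cS(Z))$. The class $\zeta'$ is supported on finitely many components. We may discard those that do not map to the component carrying the translate of $\zeta$. The others have the same image in the group completion of $\pi_0\cS(Z)$. So after multiplying by a further point, we may assume that $\zeta'$ lies in a single component. By Serre's theorem, rational stable homotopy is rational homology, so a positive multiple of $\zeta'$ is represented by a stably parallelizable manifold. Connected sums make this manifold connected. Hence a positive multiple of $\xi$ lies in $G(Z)$.

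Finally, let $\xi\in G(Z)$. Multiplying by a one-holed torus with the constant map, we may assume that the bundle over $B$ is a block. Condition (i), applied to classes from $Z$, gives $f_*[S]=\xi$. The integral in \eqref{eq:clean} equals $\int_BQ\,\kappa_c$ with $c=e^{2m}\times u$, and there are three cases.
\begin{itemize}
\item If $Q=1$, then $m>0$ and the integral vanishes by (i).
\item If $Q\neq1$ and $\kappa_c$ has positive degree, it vanishes by (ii).
\item If $Q\neq1$ and $\kappa_c$ has degree at most zero, it is a multiple of $\int_BQ$. This vanishes by (ii) if $Q$ is a product, and by (i) if $Q=e_{n-1}=\kappa_{e^n}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Unstable classes}
\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
By Harer stability \cite{Ha} and the Madsen--Weiss theorem \cite{MW}, for large $g$ the group $H^d(\BDiff^+(\Sigma_g))$ is zero if $d$ is odd, and is $A_n$ if $d=2n$. So assume $d=2n$ and write $c_g=P_g\in A_n$. The lower bounds on $g$ that follow depend only on $n$.

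Apply Theorem~\ref{thm:real} to the list consisting of $0$ and an integral basis of $K_n$. It shows that $P_g$ annihilates $K_n$ for all large $g$. Thus $P_g=0$ if $n$ is even, and $P_g=\lambda_ge_n$ for some $\lambda_g\in\Q$ if $n$ is odd. It remains to show that $\lambda_g$ is eventually constant.

Apply Theorem~\ref{thm:real} again, with $r=2$, $a_1=a_2$ and $a_1(e_n)\neq0$. For every large $g$ we obtain genus $g$ fiberings $q_1,q_2\colon E\to M$ with $e_n^\#\neq0$, together with the map $\rho$ of Proposition~\ref{prop:many}. For $s\geq1$, pull back the connected $s$--fold cover of $S^1$ along $\rho$ and $\rho\circ q_1$, obtaining $\widetilde M$ and $\widetilde E$. Then $\widetilde E\to\widetilde M$ is a fibering of genus $g$.

The composite $\widetilde E\to E\xrightarrow{q_2}M$ has connected fibers, by the last sentence of Proposition~\ref{prop:many}. It is therefore a fibering of genus $s(g-1)+1$. Both fiberings of $\widetilde E$ have $e_n^\#=sN a_1(e_n)\neq0$. Since $c$ is geometric, $\lambda_g=\lambda_{s(g-1)+1}$. Hence for any large $g$ and $g'$,
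\[\lambda_g=\lambda_{(g-1)(g'-1)+1}=\lambda_{g'}.\qedhere\]
\end{proof}

Genus $3$ bundles over surfaces can have nonzero signature \cite[Satz 3]{Me}. So the next result gives a geometric class that is not a multiple of $e_1$.

\begin{proposition}\label{prop:three}
The class $c$ with $c_3=e_1$ and $c_g=0$ for $g\neq3$ is geometric.
\end{proposition}
\begin{proof}
Suppose a connected $4$--manifold $E$ has fiberings $F\to E\to B$ of genus $3$ and $F'\to E\to B'$ of genus different from $3$. It suffices to show that the signature $\sigma(E)$ is zero. This is well known if $B$ or $B'$ has genus at most $1$ (see \cite[\S1]{BD}), so assume both have genus at least $2$.

The image of $\pi_1(F)$ in $\pi_1(B')$ is finitely generated and normal, so it is trivial or has finite index. Suppose it is trivial. Then $\pi_1(F)\subset\pi_1(F')$, and the index is finite since both are closed surface groups. The finite quotient embeds in the torsion-free group $\pi_1(B)$, so $\pi_1(F)=\pi_1(F')$. This is impossible, as the genera differ.

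Thus the image has finite index, and $H^1(B')$ injects into $H^1(F)$. Its image is fixed pointwise by the monodromy. Choose a $4$--dimensional subspace $I$ of this image. Its symplectic complement $I^\perp$ is invariant and $2$--dimensional.

The signature is a universal multiple of the first Chern number of the flat symplectic bundle $\mathcal H\to B$ with fiber $H^1(F;\mathbb R)$ \cite{At,Me}. If $I^\perp$ is symplectic, then $\mathcal H$ is the sum of a trivial bundle and a bundle with monodromy in $\mathrm{SL}_2(\Z)$, and $H^2(\mathrm{SL}_2(\Z);\Q)=0$. Otherwise $I^\perp\subset I$. Then, as a symplectic vector bundle, $\mathcal H$ is the sum of the trivial bundles with fibers $I/I^\perp$ and $I^\perp\oplus(I^\perp)^*$. In both cases $\sigma(E)=0$.
\end{proof}

\subsection{Bordism groups}
\begin{proof}[Proof of Theorem~\ref{thm:bordism}]
Put $\Omega=\Omega_*^{\mathrm{SO}}\otimes\Q$ and $V=\bigoplus_{n\geq0}V_n$, with $V_0=\Q$. Pontryagin numbers identify $\Omega$ with the graded dual of $\Q[p_1,p_2,\ldots]$. So the mixed numbers of a fibering $q\colon E\to M$ form an element $[q]\in\Omega\otimes V$. Multiplying $E$ and $M$ by a closed manifold $L$ multiplies $[q]$ by $[L]$. By Theorem~\ref{thm:real}, every element of $1\otimes V_n$ has a nonzero multiple of the form $[q]$. Hence the elements $[q]$ span $\Omega\otimes V$.

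The formula $p(E)=(1+e^2)\,q^*p(M)$ expresses each Pontryagin number of $E$ as a mixed number. Thus $[q]\mapsto[E]$ extends to an $\Omega$--linear map $\Theta\colon\Omega\otimes V\to\Omega$. Let $D$ be the span of all differences $[q]-[q']$, where $q$ and $q'$ are fiberings of the same manifold. It is an $\Omega$--submodule of $\ker\Theta$. The theorem is equivalent to the equality $D=\ker\Theta$ in positive degrees.

By Theorem~\ref{thm:real}, $D$ contains $\Omega\otimes K_n$ for all $n\geq1$. It also contains $\Omega_{>0}\otimes V_0$, because $\Sigma_2\times L$ is diffeomorphic to $\Sigma_2\times(-L)$. For each $i\geq1$, use Theorem~\ref{thm:real} to choose a fibering of a manifold $E_i^{4i}$ with $e_{2i-1}^\#\neq0$ and with class $x_i\in1\otimes V_{2i-1}$. Modulo $D$, every element of positive degree has the form $\sum_i\omega_ix_i$ with $\omega_i\in\Omega$. Its image under $\Theta$ is $\sum_i\omega_i[E_i]$.

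By \cite[Theorem 1.4]{CFT}, the Newton polynomial Pontryagin number of $E_i$ is nonzero. So the classes $[E_i]$ are polynomial generators of $\Omega$ \cite[\S\S16, 18]{MS}. The relations $\sum_i\omega_i[E_i]=0$ are therefore generated by the Koszul relations, which correspond to the elements $[E_j]x_i-[E_i]x_j$. Each of these lies in $D$, being the difference of the two evident fiberings of $E_i\times E_j$.
\end{proof}

\section{Constructing manifolds with many fiberings}\label{sec:construction}
This section proves Proposition~\ref{prop:many}.

\para{MMM classes of bundles with boundary}
Let $W\to M$ be a bundle of compact oriented surfaces. Along $\partial W$, the outward normal is a nowhere zero section of the vertical tangent bundle. It defines a relative Euler class $e\in H^2(W,\partial W)$, and we let $e_i(W)\in H^{2i}(M)$ be the fiber integral of $e^{i+1}$. The following rules hold for $i\geq1$.
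\begin{enumerate}
\item[(E1)] The class $e_i$ is additive when bundles are glued along boundary circle bundles. This is because the inward and outward normals are homotopic, so the Euler class of the union is the sum of the images of the relative classes.
\item[(E2)] If $\overline W$ is $W$ with reversed fiber orientation, then $e_i(\overline W)=(-1)^ie_i(W)$.
\item[(E3)] A disc bundle with Euler class $\psi$ has $e_i=\psi^i$, since its relative Euler class is the Thom class. So removing a neighborhood of a section with normal Euler class $\psi$ subtracts $\psi^i$ from $e_i$.
\end{enumerate}
Product bundles have $e_i=0$. In particular, for a bundle with trivialized boundary this definition agrees with the one used in Section~\ref{sec:class}.

\para{A piece with two projections}
Let $\pi\colon M\to B$ be the antipodal double of a block. In $M\times_BM$ consider
\[\Delta_+=\{(x,x)\},\qquad\Delta_-=\{(x,\tau x)\}.\]
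These are disjoint, since $\tau$ has no fixed points, and each is a section of both projections to $M$. Let $X$ be the real oriented blow-up of $M\times_BM$ along $\Delta_+\cup\Delta_-$. That is, we replace each of the two submanifolds by its normal circle bundle, obtaining boundary components $\partial_+X$ and $\partial_-X$. Both projections $\pr_1,\pr_2\colon X\to M$ are bundles of compact connected surfaces, and
\begin{equation}\label{eq:boundary}
\pr_2=\pr_1\ \text{ on }\partial_+X,\qquad \pr_2=\tau\circ\pr_1\ \text{ on }\partial_-X.
\end{equation}

Orient $X$ using $\pr_1$. The swap $(x,x')\mapsto(x',x)$ preserves each of $\Delta_\pm$. It also preserves orientation, since the fibers of $\pi$ have even dimension. It therefore induces an isomorphism of oriented bundles
\begin{equation}\label{eq:swap}
(X,\pr_2)\cong(X,\pr_1).
\end{equation}

Let $C$ be the blow-up of $M\times_BM$ along $\Delta_+$ alone, viewed as a bundle over $M$ by $\pr_1$. The sections $\Delta_\pm$ have normal Euler classes $\pm\eps$, so by (E3),
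\begin{equation}\label{eq:XC}
e_i(X)=k_i-\eps^i-(-\eps)^i,\qquad e_i(C)=k_i-\eps^i.
\end{equation}

\para{A section with trivial normal bundle}
Choose a nonseparating simple closed curve $\gamma\colon S^1\to T$ in the interior of the one-holed torus. Choose a smooth map $\rho\colon T\to S^1\subset\C$ that is constant near $\partial T$ and satisfies $\rho\circ\gamma=\mathrm{id}$. Using the subbundle $B\times T\subset M$ and extending by a constant, we get $\rho\colon M\to S^1$. Define
\[\phi\colon M\to B\times T\subset M,\qquad\phi(x)=\big(\pi(x),\gamma(-\rho(x))\big).\]
Since $\rho(\phi(x))=-\rho(x)$, the map $\phi$ has no fixed points. So its graph is a section of $C$ lying in the interior. The normal bundle of this section is trivial, because the vertical tangent bundle of $B\times T$ is trivial.

Remove a tubular neighborhood of the section, and trivialize the new boundary component. Call the result $C^\circ$. By (E3), $e_i(C^\circ)=e_i(C)$.

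\para{The manifold $E$}
Glue $\overline{C^\circ}$ to $X$ using the identification $\partial C=\partial_+X$. The map $\mathrm{id}\times\tau$ of $M\times_BM$ commutes with $\pr_1$, reverses the fiber orientation, and takes $\Delta_+$ to $\Delta_-$. Use it to glue a copy of $C^\circ$ to $\partial_-X$. We obtain an oriented bundle
\[U=\overline{C^\circ}\cup X\cup C^\circ\longrightarrow M\]
with connected fibers and two trivialized boundary components. By (E1), (E2), \eqref{eq:XC}, and the vanishing of $k_i$ for odd $i$, we have $e_i(U)=y_i$.

Take copies $U_j=\overline{C_j^\circ}\cup X_j\cup C_j^\circ$ of $U$ for $1\leq j\leq r$. Let $H$ be the product of $M$ with a connected surface having $r+1$ boundary circles. Glue $W_0$ to one boundary component of $H$. Glue the free boundaries of the $\overline{C^\circ_j}$ to the others, and glue $W_j$ to the free boundary of $C_j^\circ$:
\[E=W_0\cup H\cup\bigcup_{j=1}^r\Big(\overline{C_j^\circ}\cup X_j\cup C^\circ_j\cup W_j\Big).\]
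All gluings are over $M$, so we get a fibering $q_0\colon E\to M$, which we use to orient $E$. Rule (E1) gives the stated formula for $e_i(q_0)$. By varying the genus of the fiber of $H$, we can give $q_0$ any sufficiently large genus.

\para{The other fiberings}
For $1\leq j\leq r$ define
\[q_j=\begin{cases}\pr_2&\text{on }X_j,\\ \tau\circ q_0&\text{on }C_j^\circ\cup W_j,\\ q_0&\text{elsewhere.}\end{cases}\]
By \eqref{eq:boundary} these formulas agree where the pieces meet.

The map $q_j$ is a submersion on each piece and on its boundary. So the pieces have collars along whose lines $q_j$ is constant. Gluing with these collars gives a smooth structure on $E$ in which $q_j$ is a submersion. Different choices of collars give smooth structures related by a diffeomorphism homotopic to the identity \cite[Chapter 8]{Hi}. We can thus regard all the $q_j$ as smooth bundle maps on one smooth manifold. Their fibers consist of the same surfaces glued in the same pattern, so they are connected and have the same genus.

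We compute $e_i(q_j)$ piece by piece. By \eqref{eq:swap}, the contribution of $X_j$ is the same as for $q_0$. On $C_j^\circ\cup W_j$ we have composed the projection with an orientation-reversing involution of $M$, while keeping the orientation of $E$. The resulting bundle is the pullback of the old one by $\tau$, with its fiber orientation reversed. By (E2), its contribution is
\[(-1)^i\tau^*\big(k_i-\eps^i+e_i(W_j)\big)=k_i-\eps^i+(-1)^i\tau^*e_i(W_j),\]
where we used \eqref{eq:double}. The other pieces are unchanged. This gives the stated formula for $e_i(q_j)$.

Finally, let $l\neq j$. On $X_j$ we have $q_l=\pr_1$ and $q_j=\pr_2$. So a fiber of $q_j$ contains a twice-punctured surface that $q_l$ identifies with a twice-punctured fiber of $\pi$. This surface contains a loop on which $\rho\circ q_l$ has degree one. The proof of Proposition~\ref{prop:many} is complete.\qed

\para{An explicit example for the even classes}
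The following example does not use Theorem~\ref{thm:GRW}. Let $n$ be even. Take a block over $B^{2n-2}$ whose closure has $\nu=e_{n-1}^\#(S\to B)\neq0$.

Form $C$ and $C^\circ$ as above with $S$ in place of $M$, and let $W=\overline C\cup C^\circ\to S$. By (E1)--(E3), $\int_Se_n(W)=-2\int_S\eps^n=-2\nu$. Let $W_0=W_1$ be the pullback of $W$ along a degree one map $M\to S$ that sends $\tau(M_0)$ into $B\times D^2$. We have $\int_My_n=0$, since $\tau$ fixes $y_n$ and reverses orientation. Proposition~\ref{prop:many} with $r=1$ now gives
\[e_n^\#(q_0)=-4\nu,\qquad e_n^\#(q_1)=0.\]
For $n=2$, this is a $6$--manifold with one fibering having $e_2^\#=-12\,\sigma(S)$ and another having $e_2^\#=0$.

\section{Variations on the classification}\label{sec:variations}

\subsection{Holomorphic fiberings}
We first record a standard way of extending a cover of the fiber.

\begin{lemma}\label{lem:cover}
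Let $\Gamma$ be the fundamental group of a compact connected oriented surface with $\chi<0$, and suppose that $\Gamma$ is normal in a group $G$. Then every finite index subgroup $K\subset\Gamma$ has the form $G'\cap\Gamma$ for some finite index subgroup $G'\subset G$.
\end{lemma}
\begin{proof}
Choose $K_0\subset K$ characteristic and of finite index in $\Gamma$. Let $G_0$ be the kernel of the action of $G$ on $H_1(K_0;\Z/3)$. A nontrivial deck transformation of the cover defined by $K_0$ has Lefschetz number $0$, so it acts nontrivially on $H_1(K_0;\Z)$. It has finite order, so by Minkowski's lemma it also acts nontrivially modulo $3$. Thus $G_0\cap\Gamma=K_0$, and we take $G'=G_0K$.
\end{proof}

For a bundle with such a fiber, the fundamental group of the fiber has trivial center, so it injects into that of the total space. The lemma then says that any finite connected cover of the fiber extends over the total space, after passing to a finite cover of the base.

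\para{The branched covers}
Let $\pi\colon M\to B$ be a holomorphic fibering of connected projective manifolds, with fiber $\Sigma$ and $\dim_\C B=n-1$. Define $\eps$ and $k_i=\pi^*e_i(\pi)$ as before, and fix $m\geq2$.

The fundamental group of the once-punctured fiber maps onto the Heisenberg group over $\Z/m$, of order $m^3$, with the loop around the puncture going to an element of order $m$. Apply Lemma~\ref{lem:cover} to the kernel and to the bundle $\pr_1\colon(M\times_BM)\setminus\Delta_+\to M$. After filling in the punctures, we obtain a finite connected unramified cover $M_1\to M$ and a branched cover
\[X\to M_1\times_BM\]
of degree $m^3$. It has ramification index $m$ everywhere over the graph of $M_1\to M$, and the fibers of $X\to M_1$ are connected.

The branch locus is smooth and unramified over both factors. So $X$ is a complex manifold and both projections are holomorphic submersions. It is projective, being finite over a projective manifold. Let $X\to M_2\to M$ be the Stein factorization of the second projection. The fibers of $X\to M_1$ and $X\to M_2$ map nontrivially to $\Sigma$, so they have genus at least $2$. Thus $X$ has two holomorphic fiberings
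\[q\colon X\to M_1,\qquad q'\colon X\to M_2.\]

The complement of a neighborhood of the ramification locus contributes $m^3(k_i-\eps^i)$ to $e_i(q)$. The $m^2$ discs in each fiber contribute $m^2(\eps/m)^i$. Hence $e_i(q)$ is the pullback to $M_1$ of
\begin{equation}\label{eq:branched}
m^3\big(k_i-(1-m^{-i-1})\eps^i\big).
\end{equation}

Say that a polynomial has \emph{length} $\ell$ if each of its monomials has exactly $\ell$ factors.

\begin{lemma}\label{lem:detect}
If $n\geq1$ and $P\in A_n$ is nonzero of length $\ell$, then $P^\#(q)\neq0$ for some choice of $\pi$ and $m$.
\end{lemma}
\begin{proof}
We use induction on $n$. Choose $j$ with $\partial_jP=\partial P/\partial e_j\neq0$. Put $P'=e_{j-1}\partial_jP$ if $j\geq2$, and $P'=\partial_1P$ if $j=1$. This is a nonzero polynomial of weight $n-1$ having a length. By induction there is a projective fibering $\pi\colon M\to B$ with $P'^\#(\pi)\neq0$; when $n=1$, take a curve over a point. Then
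\begin{equation}\label{eq:coefficient}
\int_M\eps^j\,(\partial_jP)(k_1,k_2,\ldots)\neq0,
\end{equation}
since this integral equals $P'^\#(\pi)$ for $j\geq2$ and $\chi(\Sigma)P'^\#(\pi)$ for $j=1$.

For $s\geq1$, Lemma~\ref{lem:cover} gives a finite unramified cover of $M$, fibering over a cover of $B$, whose fiber is a connected $s$--fold cover of $\Sigma$. Its classes $\eps$ and $k_i$ are the pullbacks of $\eps$ and $sk_i$. Apply the branched cover construction to this fibering. By \eqref{eq:branched}, the resulting $P^\#(q)$ is a positive multiple of the value at $t=1/m$ of
\[\int_MP\Big(\big(sk_i-(1-t^{i+1})\eps^i\big)_{i\geq1}\Big).\]
This is a polynomial in $s$ and $t$, and its coefficient of $s^{\ell-1}t^{j+1}$ is \eqref{eq:coefficient}. So it is nonzero for some integers $s\geq1$ and $m\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Suppose that $P^\#$ agrees on any two holomorphic fiberings of any connected projective manifold. Write $P=\sum_\ell P_\ell$, with $P_\ell$ of length $\ell$. Consider any of the manifolds $X$ above.

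Let $\Gamma\subset\pi_1(M_2)$ be the image of the fundamental group of a fiber of $q$. It is normal, because $q'$ is surjective on fundamental groups. Inside $\pi_1(M)$ it is a finite index subgroup of $\pi_1(\Sigma)$, so it is a closed surface group. By Lemma~\ref{lem:cover}, for each $s\geq1$ there is a subgroup of $\pi_1(M_2)$, of some finite index $\delta$, that meets $\Gamma$ in a subgroup of index $s$. Let $\widetilde M_2$ be the corresponding cover, and put $\widetilde X=X\times_{M_2}\widetilde M_2$. Then
\[P^\#(\widetilde X\to\widetilde M_2)=\delta\,P^\#(q').\]

Now take the Stein factorization $\widetilde X\to\widetilde M_1\to M_1$. The fibers of the first map are $s$--fold unramified covers of the fibers of $q$, and the second map is unramified of degree $\delta/s$. So $e_i(\widetilde X\to\widetilde M_1)$ is $s$ times the pullback of $e_i(q)$, and
\[P^\#(\widetilde X\to\widetilde M_1)=\frac{\delta}{s}\sum_\ell s^\ell P_\ell^\#(q).\]
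By hypothesis the two numbers agree. Hence $\sum_\ell s^{\ell-1}P_\ell^\#(q)$ is independent of $s$, and so $P_\ell^\#(q)=0$ for $\ell\geq2$. This holds for every $X$, so Lemma~\ref{lem:detect} gives $P_\ell=0$ for $\ell\geq2$. Thus $P$ is a multiple of $e_n$. The converse is \cite[Theorem 1.7]{CFT}.
\end{proof}

\subsection{Bases and fibers of other dimensions}
Two further questions from \cite[\S4]{CFT} can be answered using products.

A class is \emph{weakly geometric} if its vanishing in the cohomology of the base does not depend on the fibering, with no restriction on the dimension of the base. No nonzero class $c$ of positive degree has this property, which answers \cite[Question 4.2]{CFT}. Indeed, choose a fibering $E\to M$ on which $c\neq0$. Then $c$ is nonzero for $E\times\Sigma_2\to M\times\Sigma_2$, and zero for the trivial bundle $E\times\Sigma_2\to E$.

Question 4.3 of \cite{CFT} asks in particular whether the fiber integral of $e^2$ is geometric for fibers of higher dimension. It is not, for any fiber dimension $2m\geq4$. Let $L\to\Sigma$ be a surface bundle over a surface with $e_1^\#\neq0$. For $L^m\to\Sigma^m$, the integral of $e^2$ is $(e_1^\#)^m\neq0$. The same manifold fibers as $L\times L\times L^{m-2}\to L\times\Sigma^{m-2}$, by forgetting the first factor and keeping the second. There $e$ is divisible by the Euler class of $TL$ on the first factor, so $e^2=0$.

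\subsection{Open questions}
The factor $N$ in Theorem~\ref{thm:real} could conceal congruences between the numbers of different fiberings.

\begin{question}
Suppose that two vectors in $V_n$ each occur as the MMM numbers of a surface bundle, and that their difference lies in $K_n$. Do they occur, without rescaling, for two fiberings of one manifold?
\end{question}

Proposition~\ref{prop:three} shows that small genus behaves differently.

\begin{question}
What is the least possible $g_0$ in Theorem~\ref{thm:unstable}, and which geometric classes are supported in smaller genus?
\end{question}

\end{document}
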